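\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}

\begin{document}

\title{Optimal boundary regularity for general stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the generator of a nondegenerate symmetric $2s$-stable process with arbitrary spectral measure, and let $Lu=f$ in $\Omega$, $u=0$ in $\R^n\setminus\Omega$. We study the quotient $u/d^s$, where $d$ is the distance to the boundary.

For bounded $f$ and $C^{1,1}$ domains we prove that $u/d^s\in C^s(\overline\Omega)$, an endpoint estimate that Ros-Oton and Serra expected to fail. In $C^{1,\alpha}$ domains we obtain the exponent $\min\{\alpha,\frac{2s\alpha}{1+\alpha}\}$, with a logarithmic loss exactly when $\alpha=2s-1$. Examples show that these estimates are optimal for all $s$ and $\alpha$.

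For smooth domains, we show that $u/d^s$ is $C^\infty$ up to the boundary for all such $L$ and all smooth $f$ if and only if all principal curvatures of $\partial\Omega$ are positive.
\end{abstract}

\maketitle

\section{Introduction and results}

Solutions of nonlocal Dirichlet problems of order $2s$ typically vanish at the boundary like $d^s$, where $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. The quotient $u/d^s$ then takes the place of the normal derivative, for instance in Pohozaev identities and in free boundary problems. This paper concerns its regularity when nothing is assumed about the smoothness of the kernel.

Let $s\in(0,1)$. We consider the generators of symmetric stable L\'evy processes,
\begin{equation}\label{L}
Lu=\int_{S^{n-1}}L_\theta u\,d\mu(\theta),\qquad
L_\theta u(x)=\int_{\R}\bigl(u(x+t\theta)+u(x-t\theta)-2u(x)\bigr)\frac{dt}{|t|^{1+2s}},
\end{equation}
where the spectral measure $\mu\geq0$ satisfies only
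\begin{equation}\label{ell}
\inf_{\nu\in S^{n-1}}\int_{S^{n-1}}|\nu\cdot\theta|^{2s}d\mu(\theta)\geq\lambda>0,\qquad \mu(S^{n-1})\leq\Lambda.
\end{equation}
The uniform measure gives a multiple of $-(-\Delta)^s$, and a sum of atoms gives operators such as $L_{e_1}+\dots+L_{e_n}$. The Dirichlet problem is
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}Lu&=&f&\text{in }\Omega\\ u&=&0&\text{in }\R^n\setminus\Omega.\end{array}\right.
\end{equation}

Ros-Oton and Serra \cite[Theorem 1.2]{RS} proved that $u/d^s\in C^{s-\epsilon}(\overline\Omega)$ for all $\epsilon>0$ when $f$ is bounded and $\Omega$ is $C^{1,1}$. They also found a smooth domain and an operator for which $L(d^s)$ is unbounded, and for this reason they expected the result to be false for $\epsilon=0$.

More is known for special measures. If $\mu$ has a density between two positive constants, then $u/d^s\in C^\alpha$ in $C^{1,\alpha}$ domains, for $\alpha<s$ \cite{RS-C1}. If the density and the domain are $C^\infty$, Grubb \cite{Grubb1,Grubb2} proved that $u/d^s\in C^s$ for bounded $f$ and $s\neq\frac12$, and that $u/d^s$ is smooth for smooth $f$. See \cite{RS-Duke,AR,AG} for kernels or domains of finite smoothness.

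For general $\mu$ and $C^{1,\alpha}$ domains, $u/d^s$ is known to be H\"older continuous with a small exponent; see \cite{DRSV} and \cite[Section 2.7]{FR}. The bound $u\in C^s$ holds under Dini-type conditions on $\partial\Omega$ \cite{Grube}. Recently, Grube and Ros-Oton \cite{GR} extended it to all symmetric L\'evy operators of order $2s$, and proved that quotients of two solutions are $C^{s-\epsilon}$.

We first identify the exact modulus of continuity of $u/d^s$ for the whole class \eqref{L}-\eqref{ell}. For $\alpha\in(0,1]$, let
\[
\omega_\alpha(r)=\begin{cases}
r^\alpha&\text{if }\alpha<2s-1,\\
r^\alpha\bigl(1+\log^+\frac1r\bigr)&\text{if }\alpha=2s-1,\\
r^{\frac{2s\alpha}{1+\alpha}}&\text{if }\alpha>2s-1.
\end{cases}
\]

\begin{thm}\label{thm1}
Let $s\in(0,1)$, $\alpha\in(0,1]$, let $L$ satisfy \eqref{L}-\eqref{ell}, and let $\Omega$ be a bounded $C^{1,\alpha}$ domain. If $f\in L^\infty(\Omega)$ and $u$ solves \eqref{pb}, then
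\[
\left|\frac{u}{d^s}(x)-\frac{u}{d^s}(y)\right|\leq C\|f\|_{L^\infty(\Omega)}\,\omega_\alpha(|x-y|)\qquad\text{for all }x,y\in\Omega.
\]
In particular, if $\Omega$ is $C^{1,1}$ then
\[\|u/d^s\|_{C^s(\overline\Omega)}\leq C\|f\|_{L^\infty(\Omega)}.\]
Here $C=C(n,s,\alpha,\Omega,\lambda,\Lambda)$.
\end{thm}

For every $n\geq2$, $s$ and $\alpha$, the modulus $\omega_\alpha$ cannot be replaced by any $o(\omega_\alpha)$, even for constant $f$; see Proposition \ref{sharp}. Thus the $C^\alpha$ estimate of \cite{RS-C1} extends to all spectral measures if and only if $\alpha<2s-1$. The same proposition shows that the exponent $s$ cannot be improved in \emph{any} smooth nonconvex domain.

The proof also gives the endpoint exponent for quotients of solutions of \eqref{pb}. The $C^{s-\epsilon}$ result of \cite{GR}, on the other hand, is local and covers more operators and domains.

\begin{cor}\label{cor}
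Let $L$ and $\Omega$ be as in Theorem \ref{thm1}, with any $\alpha\in(0,1]$. Let $u_1,u_2$ solve \eqref{pb} with bounded right hand sides, and assume $u_2\geq cd^s$ for some $c>0$. Then $u_1/u_2\in C^s(\overline\Omega)$.
\end{cor}

We next ask in which smooth domains the quotient is smooth. Since $d$ is smooth only near $\partial\Omega$, we fix $\rho\in C^\infty(\R^n)$ which is positive in $\Omega$, negative outside $\overline\Omega$, and equal to the signed distance near $\partial\Omega$. Domains are connected, and balls have positive curvature.

\begin{thm}\label{thm2}
Let $s\in(0,1)$, $n\geq2$, and let $\Omega\subset\R^n$ be a bounded $C^\infty$ domain. The following are equivalent.
\begin{itemize}
\item[(a)] All principal curvatures of $\partial\Omega$ are positive at every point.
\item[(b)] For every $L$ satisfying \eqref{L}-\eqref{ell} and every $f\in C^\infty(\overline\Omega)$, the solution of \eqref{pb} satisfies $u/\rho^s\in C^\infty(\overline\Omega)$.
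\end{itemize}
If they hold, then for every integer $j\geq1$
\begin{equation}\label{est2}
\|u/\rho^s\|_{C^j(\overline\Omega)}\leq C\|f\|_{C^{2j+1}(\overline\Omega)},\qquad C=C(n,s,j,\rho,\lambda,\Lambda).
\end{equation}
\end{thm}

To our knowledge, even the interior smoothness of $u$ is new here. Ros-Oton and Valdinoci \cite{RV} proved that $u\in C^{1+3s-\epsilon}_{\rm loc}(\Omega)$ in convex domains, and asked whether solutions are $C^\infty$ when the data are. Theorem \ref{thm2} answers this positively when the curvatures are positive. We do not settle the interior question for other convex domains, and we do not claim that the number $2j+1$ in \eqref{est2} is optimal.

The proof of Theorem \ref{thm1} uses the blow-up scheme of \cite{RS,RS-C1}. As in \cite{Serra,RS-Duke}, we control H\"older seminorms at infinity and pass to the limit in the equation for increments. The new point is that only the \emph{oscillation} of $L(d^s)$ at each scale matters. In $C^{1,1}$ domains $L(d^s)$ may grow like $\log(1/d)$, but its oscillation on the balls $B_{d(x)/2}(x)$ stays bounded.

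Theorem \ref{thm2} needs a different method, since the kernel cannot be differentiated. We lift $u/\rho^s$ to the closed manifold $\{(x,w)\in\R^n\times\R^3:|w|^2=\rho(x)\}$, on which the jumps of $L$ are realized by smooth maps. This gives a maximum principle for derivatives of every order, once a large zeroth order term is added to the equation. Such terms are a classical device for degenerate second order equations \cite{KN,OR}. We then remove the extra term by an iteration based on Theorem \ref{thm1}.

\subsection*{Conventions and known results}
Equations hold in the sense of distributions, and solutions are continuous in $\R^n$. We write $\LL$ for the operator $L_\theta$ in dimension one. Recall that $\LL t_+^s=0$ in $(0,\infty)$, and that $\LL(1-t^2)_+^s=-2\pi/\sin(\pi s)$ in $(-1,1)$ \cite{Getoor}. We use the following facts, valid for all $L$ satisfying \eqref{L}-\eqref{ell}, with constants depending on $L$ only through $n,s,\lambda,\Lambda$.
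\begin{itemize}
\item[(K1)] \cite[Section 3]{RS} If $Lw=g$ in $B_1$, then
\[\|w\|_{C^s(B_{1/2})}\leq C\Bigl(\sup_{R\geq1}R^{-s}\|w\|_{L^\infty(B_R)}+\|g\|_{L^\infty(B_1)}\Bigr).\]
\item[(K2)] \cite[Theorem 4.1]{RS} If $Lw=0$ in $\{x_n>0\}$, $w=0$ in $\{x_n\leq0\}$, and $|w|\leq C(1+|x|)^\beta$ for some $\beta<2s$, then $w=K(x_n)_+^s$ for a constant $K$.
\item[(K3)] \cite[Section 2.6]{FR}, \cite[Theorem 1.2]{GR} In a bounded $C^{1,\alpha}$ domain, the weak solution of \eqref{pb} satisfies $\|u\|_{C^s(\R^n)}\leq C\|f\|_{L^\infty(\Omega)}$. If $f=-1$, then $u\geq cd^s$ with $c>0$.
\item[(K4)] \cite[Section 2.3]{FR} If $w$ is bounded and continuous, $Lw\geq0$ in a bounded open set, and $w\leq0$ outside that set, then $w\leq0$.
\end{itemize}
By (K3) and (K4), weak and continuous distributional solutions of \eqref{pb} coincide.

Section \ref{sec2} contains a Liouville theorem with critical growth. Theorem \ref{thm1} and Corollary~\ref{cor} are proved in Section \ref{sec3}, and the implication (a)$\Rightarrow$(b) of Theorem \ref{thm2} in Section \ref{sec4}. The counterexamples, which also give (b)$\Rightarrow$(a), are in Section \ref{sec5}.

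\section{A Liouville theorem with critical growth}\label{sec2}

Our blow-up limits may grow like $|x|^{2s}$, so that $L$ can be applied only to their increments. Here we classify them. Related results for regular kernels are in \cite{RS-Duke,AR}.

\begin{thm}\label{liouv}
Let $L$ satisfy \eqref{L}-\eqref{ell}. Let $v$ vanish in $\{x_n\leq0\}$, and assume that $[v]_{C^{s/2}(B_R)}\leq CR^{3s/2}$ for all $R\geq1$. If
\[L\bigl(v(\cdot+h)-v\bigr)=0\quad\text{in }\{x_n>0\}\qquad\text{for all $h$ with }h_n\geq0,\]
then $v=K(x_n)_+^s$ for some $K\in\R$.
\end{thm}

\begin{proof}
We have $|v|\leq C(1+|x|)^{2s}$, and each increment of $v$ grows at most like $|x|^{3s/2}$. If $h_n=0$, then (K2) gives $v(x+h)-v(x)=K(h)(x_n)_+^s$. Hence, for all integers $N\geq1$,
\[N^{1+s}K(h)=v(Nh+Ne_n)-v(Ne_n)=O(N^{2s}),\]
and $K(h)=0$. Thus $v$ depends only on $t=x_n$. On such functions $L$ is a positive multiple of $\LL$, so we may assume that $n=1$ and $L=\LL$.

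Let $w(t)=v(t+1)-v(t)$, which vanishes for $t\leq-1$. Set $W=w$ in $(-\infty,0]$, and
\[W(t)=\frac{\sin\pi s}{\pi}\int_{-1}^0\frac{t^s}{|y|^s(t-y)}\,w(y)\,dy\qquad\text{for }t>0.\]
This is the classical Poisson integral of the half line. Thus $W$ is bounded and continuous, and $\LL W=0$ in $(0,\infty)$. By (K2), $w-W=K't_+^s$. Since $|W(t)|\leq Ct^{s-1}$ for $t>0$, summing the increments gives
\[v(t)=\frac{K'}{1+s}\,t^{1+s}+O(t^s)\qquad\text{as }t\to\infty.\]
The growth of $v$ forces $K'=0$, and so $|v(t)|\leq C(1+|t|)^s$.

Now $\LL v$ is a well defined distribution in $(0,\infty)$. Its increments vanish, so it is a constant. Testing with $R^{-1}\varphi(\cdot/R)$, where $\varphi\in C_c^\infty(0,\infty)$ has integral one, shows that this constant is $O(R^{-s})$ as $R\to\infty$. Hence $\LL v=0$ in $(0,\infty)$, and (K2) applies to $v$.
\end{proof}

\section{Boundary regularity}\label{sec3}

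Throughout this section $\Omega$ is a bounded $C^{1,\alpha}$ domain, and $\nu(z)$ is the inner unit normal at $z\in\partial\Omega$. After a dilation, $\operatorname{diam}\Omega\leq1$. We consider moduli $\omega$ such that, for some $c,\gamma>0$,
\begin{equation}\label{mod}
\omega(1)=1,\qquad c\Bigl(\frac Rr\Bigr)^\gamma\leq\frac{\omega(R)}{\omega(r)}\leq\Bigl(\frac Rr\Bigr)^s\quad\text{for }0<r\leq R.
\end{equation}
Each $\omega_\alpha$ has this property. Both Theorem \ref{thm1} and Corollary \ref{cor} will follow from the next result.

\begin{prop}\label{main}
Let $\omega$ satisfy \eqref{mod}, and let $A\geq1$. Assume that each $w\in\{u,U\}$ vanishes outside $\Omega$, satisfies $\|w\|_{C^s(\R^n)}\leq A$, and has the following property: for all $z\in\partial\Omega$ and $r\in(0,1]$ there is $b\in\R$ such that
\begin{equation}\label{osc}
|Lw-b|\leq A\,\omega(r)\,d^{-s}\qquad\text{in }\Omega\cap B_r(z).
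\end{equation}
Assume also that $U\geq d^s/A$. Then
\[\Bigl|\frac uU(x)-\frac uU(y)\Bigr|\leq C\omega(|x-y|)\qquad\text{for all }x,y\in\Omega,\]
with $C=C(n,s,\Omega,\omega,A,\lambda,\Lambda)$.
\end{prop}

No bound is assumed on the numbers $b$.

\subsection{Powers of the distance}

We fix a regularized distance $\psi\in C^{1,\alpha}(\R^n)\cap C^2(\Omega)$, with finite $C^{1,\alpha}$ norm, such that
\[\psi\leq0\ \text{ outside }\Omega,\qquad cd\leq\psi\leq d\ \text{ and }\ |D^2\psi|\leq Cd^{\alpha-1}\ \text{ in }\Omega;\]
see \cite{Lieberman,RS-C1}. Following \cite{RS-C1}, we compare $\psi$ with its linearization. For $x\in\overline\Omega$ and $\theta\in S^{n-1}$, let
\[\ell_x(t)=\psi(x)+t\,\theta\cdot\nabla\psi(x),\qquad D_x(t)=\psi_+^s(x+t\theta)-(\ell_x(t))_+^s.\]
If $x\in\Omega$ and $\varrho=\psi(x)$, then
\begin{equation}\label{taylor}
|\psi(x+t\theta)-\ell_x(t)|\leq Ce(|t|),\qquad e(t):=\min\{\varrho^{\alpha-1}t^2,\,t^{1+\alpha}\}.
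\end{equation}
We also use the elementary inequality
\begin{equation}\label{elem}
|X_+^\beta-Y_+^\beta|\leq\min\bigl\{|X-Y|^\beta,\ |X-Y|\,|Y|^{\beta-1}\bigr\}\qquad(X,Y\in\R,\ 0<\beta<1).
\end{equation}

\begin{lem}\label{Lds}
Let $\theta\in S^{n-1}$, $z\in\partial\Omega$, $r\in(0,1]$, and $\tau=r^{1/(1+\alpha)}$. Then, for $x\in\Omega\cap B_r(z)$,
\[\left|L_\theta\psi_+^s(x)-2\int_{|t|>\tau}D_z(t)\frac{dt}{|t|^{1+2s}}\right|\leq C\omega_\alpha(r)\,d^{-s}(x),\]
with $C$ depending only on $s$, $\alpha$ and $\psi$.
\end{lem}

\begin{proof}
Let $\varrho=\psi(x)\leq r$, $a=\theta\cdot\nabla\psi(x)$, and $\tau_x=\varrho^{1/(1+\alpha)}\leq\tau$. Since $\LL t_+^s=0$ in $(0,\infty)$,
\[L_\theta\psi_+^s(x)=2\int_\R D_x(t)\frac{dt}{|t|^{1+2s}}.\]
We split the integral at $|t|=\tau_x$ and $|t|=\tau$.

The mean of $|\ell_x|^{s-1}$ over $(-T,T)$ is at most $C(\varrho+|a|T)^{s-1}$. This is clear if $|a|T\leq\varrho/2$, and otherwise it follows from the change of variables $y=\ell_x(t)$. Thus, by \eqref{taylor} and \eqref{elem},
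\begin{equation}\label{dyadic}
\int_{T/2<|t|<T}|D_x(t)|\frac{dt}{|t|^{1+2s}}\leq CT^{-2s}e(T)\,(\varrho+|a|T)^{s-1}.
\end{equation}
We drop $|a|T$ and sum over $T=2^{-i}\tau_x$, $i\geq0$, to find
\[\int_{|t|<\tau_x}|D_x(t)|\frac{dt}{|t|^{1+2s}}\leq C\varrho^{\alpha-s}+C\varrho^{s-1}\int_\varrho^{\tau_x}t^{\alpha-2s}dt\leq C\varrho^{-s}\omega_\alpha(\varrho).\]
The three cases in the definition of $\omega_\alpha$ come from the last integral.

Next, $|D_x(t)|\leq C|t|^{(1+\alpha)s}$, and $\tau_x^{(\alpha-1)s}=\varrho^{-s}\varrho^{2s\alpha/(1+\alpha)}\leq\varrho^{-s}\omega_\alpha(\varrho)$. Hence
\[\int_{\tau_x<|t|<\tau}|D_x(t)|\frac{dt}{|t|^{1+2s}}\leq C\tau_x^{(\alpha-1)s}\log\frac{\tau}{\tau_x}\leq C\varrho^{-s}\omega_\alpha(\varrho)\log\frac r\varrho.\]
By \eqref{mod}, both contributions are at most $C\varrho^{-s}\omega_\alpha(r)$.

Finally, $|D_x(t)-D_z(t)|\leq C(r^s+r^{\alpha s}|t|^s)$, and $r^\alpha\tau\leq\tau^{1+\alpha}=r$. Therefore
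\[\int_{|t|>\tau}|D_x-D_z|\frac{dt}{|t|^{1+2s}}\leq C\bigl(r^s\tau^{-2s}+r^{\alpha s}\tau^{-s}\bigr)\leq Cr^s\tau^{-2s}\leq Cr^{-s}\omega_\alpha(r).\]
Since $cd(x)\leq\varrho\leq r$, the lemma follows.
\end{proof}

We also need a simple barrier.

\begin{lem}\label{barrier}
Let $\beta=3s/4$. There are $c,r_0>0$, depending only on $n,s,\Omega,\lambda,\Lambda$, such that $L\psi_+^\beta\leq-cd^{\beta-2s}$ in $\{0<d<4r_0\}$.
\end{lem}

\begin{proof}
The function $t_+^\beta$ is a strictly concave function of $t_+^s$. So $\LL t_+^\beta=-c_\beta t^{\beta-2s}$ in $(0,\infty)$, with $c_\beta>0$. With $\varrho=\psi(x)$, this gives
\[L_\theta\psi_+^\beta(x)=-c_\beta|\theta\cdot\nabla\psi(x)|^{2s}\varrho^{\beta-2s}+2\int_\R\bigl(\psi_+^\beta(x+t\theta)-(\ell_x(t))_+^\beta\bigr)\frac{dt}{|t|^{1+2s}}.\]
By \eqref{taylor} and \eqref{elem}, the last bracket is $O(\varrho^{\beta+\alpha-2}t^2)$ for $|t|\leq c\varrho$, and $O(|t|^{(1+\alpha)\beta})$ for all $t$. As $(1+\alpha)\beta<2s$, the integral is $O(\varrho^{\beta-2s+\alpha\beta})$. We conclude by integrating in $\theta$, using \eqref{ell} and the fact that $|\nabla\psi|\geq c$ near $\partial\Omega$.
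\end{proof}

We take $r_0\leq1/4$ so small that, in addition, $B_{r/2}(z+r\nu(z))\subset\Omega$ for all $z\in\partial\Omega$ and $r\leq r_0$.

\subsection{An estimate for equations modulo constants}

\begin{lem}\label{local}
Let $z\in\partial\Omega$, $r\in(0,r_0]$, $\Omega'=(\Omega-z)/r$, and $\delta(x)=\operatorname{dist}(x,\R^n\setminus\Omega')$. Let $v$ be bounded, vanish outside $\Omega'$, and satisfy, for some $b\in\R$,
\[[v]_{C^{s/2}(B_R)}\leq R^{3s/2}\ \text{ for all }R\geq1,\qquad |Lv-b|\leq\delta^{-s}\ \text{ in }\Omega'\cap B_4.\]
Then $\|v\|_{C^{3s/4}(B_1)}\leq C$, and
\begin{equation}\label{whit}
[v]_{C^s(B_{\delta(x)/4}(x))}\leq C\delta^{-s/4}(x)\qquad\text{for }x\in\Omega'\cap\overline{B_1}.
\end{equation}
Here $C=C(n,s,\Omega,\lambda,\Lambda)$ is independent of $z$, $r$ and $b$.
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(B_6)$ with $\eta=1$ in $B_5$, and let $w=\eta v$ and $\bar v=v-w$. Since $v(0)=0$, we have $|w|\leq C$. For $x,x'\in B_4$, the difference $\bar v(x+t\theta)-\bar v(x'+t\theta)$ vanishes if $|t|\leq1$, and is $O(|t|^{3s/2})$ otherwise. Thus $L\bar v$ has oscillation at most $C$ in $B_4$. It follows that $|Lw-b'|\leq C\delta^{-s}$ in $\Omega'\cap B_4$, for some $b'\in\R$.

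We test this inequality with a fixed bump function supported in $B_{1/4}(\nu(z))$, where $\delta\geq1/4$. Since $|w|\leq C$, we get $|b'|\leq C$. Hence
\[|Lw|\leq C\delta^{-s}\qquad\text{in }\Omega'\cap B_4.\]

Let $\beta=3s/4$. Take a smooth $\chi\geq0$ with $\chi=0$ in $B_2$ and $\chi=1$ outside $B_3$, and let $\Psi(x)=r^{-\beta}\psi_+^\beta(z+rx)+\chi(x)$. By Lemma \ref{barrier}, for a small fixed $\epsilon>0$,
\[L\Psi\leq-c\delta^{\beta-2s}+C\leq-\delta^{-s}\qquad\text{in }B_3\cap\{0<\delta<\epsilon\}.\]
Outside this set we have $|w|\leq C\Psi$. By (K4), $|w|\leq C\Psi$ everywhere, and so $|v|\leq C\delta^\beta$ in $B_2$.

Now let $x\in\Omega'\cap\overline{B_1}$ and $\varrho=\delta(x)$. We have $|w|\leq C(\varrho R)^\beta$ in $B_{\varrho R}(x)$ for all $R\geq1$. Applying (K1) to $w(x+\frac\varrho2\,\cdot)$ gives \eqref{whit}. Finally, the bound $|v(x)-v(y)|\leq C|x-y|^\beta$ in $B_1$ follows from \eqref{whit} if $|x-y|<\delta(x)/4$, and from $|v|\leq C\delta^\beta$ otherwise.
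\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We begin with the blow-up argument.

\begin{proof}[Proof of Proposition \ref{main}]
For $z\in\partial\Omega$ and $r\in(0,r_0]$, define
\[Q_r=\frac uU\bigl(z+r\nu(z)\bigr),\qquad E(r)=\frac{[u-Q_rU]_{C^{s/2}(B_r(z))}}{r^{s/2}\omega(r)}.\]
Then $|Q_r|\leq A^2$ and $[U]_{C^{s/2}(B_r(z))}\leq Cr^{s/2}$. Comparing the values of $u-Q_rU$ at $z$ and at $z+r'\nu(z)$, we obtain
\begin{equation}\label{Qr}
|Q_{r'}-Q_r|\leq CE(r)\omega(r)\qquad\text{for }r/2\leq r'\leq r.
\end{equation}

\emph{First step.} We claim that $E(r)\leq C$.

For large $m$, let $\Theta_m$ be the supremum of $E(r)$ over $r\in[1/m,r_0]$, $z\in\partial\Omega$, and all $L,u,U$ satisfying the hypotheses with the given constants. It is finite, because $E(r)\leq C/\omega(r)$. Suppose that $\Theta_m\to\infty$. Choose $L_m,u_m,U_m,z_m$ and $r_m\geq1/m$ for which $E(r_m)\geq\Theta_m/2$. Then $r_m\to0$. With $Q_r$ referring to these data, set
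\[v_m(x)=\frac{(u_m-Q_{r_m}U_m)(z_m+r_mx)}{\Theta_m\,r_m^s\,\omega(r_m)}.\]
By construction,
\begin{equation}\label{nondeg}
[v_m]_{C^{s/2}(B_1)}\geq\tfrac12,\qquad v_m(\nu(z_m))=0.
\end{equation}
If $1\leq R\leq r_0/r_m$, summing \eqref{Qr} over dyadic scales and using \eqref{mod} gives $|Q_{Rr_m}-Q_{r_m}|\leq C\Theta_m\omega(Rr_m)$. Together with $E(Rr_m)\leq\Theta_m$, this yields
\begin{equation}\label{growth}
[v_m]_{C^{s/2}(B_R)}\leq CR^{s/2}\frac{\omega(Rr_m)}{\omega(r_m)}\leq CR^{3s/2}.
\end{equation}
The same bound holds for $R\geq r_0/r_m$, since $[u_m-Q_{r_m}U_m]_{C^{s/2}(\R^n)}\leq C$.

Let $\Omega_m=(\Omega-z_m)/r_m$, and let $\delta_m$ be the distance to its complement. By \eqref{osc} and \eqref{mod}, for $1\leq R\leq1/r_m$ there are numbers $b_{m,R}$ with
\begin{equation}\label{eqvm}
|L_mv_m-b_{m,R}|\leq CR^s\,\Theta_m^{-1}\,\delta_m^{-s}\qquad\text{in }\Omega_m\cap B_R.
\end{equation}
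So, for fixed $R$ and large $m$, Lemma \ref{local} applies at scale $Rr_m$ to a fixed multiple of $R^{-2s}v_m(R\,\cdot)$. It shows that $v_m$ is bounded in $C^{3s/4}(B_R)$.

Along a subsequence, $v_m\to v$ in $C^{s/2}_{\rm loc}(\R^n)$ and $\nu(z_m)\to\nu$. We may also assume that the spectral measures converge weakly to that of an operator $L$ satisfying \eqref{ell}. The limit $v$ satisfies \eqref{growth} and vanishes in $\{x\cdot\nu\leq0\}$.

Fix $h$ with $h\cdot\nu\geq0$ and $\varphi\in C_c^\infty(\{x\cdot\nu>0\})$, and let $w_m=v_m(\cdot+h)-v_m$. The constants in \eqref{eqvm} cancel, and thus $\int w_mL_m\varphi\to0$. By \eqref{growth}, $|w_m|\leq C_h(1+|x|)^{3s/2}$. Hence the continuous functions $\theta\mapsto\int w_mL_\theta\varphi$ converge uniformly on $S^{n-1}$, and we may pass to the limit:
\[L\bigl(v(\cdot+h)-v\bigr)=0\qquad\text{in }\{x\cdot\nu>0\}.\]
By Theorem \ref{liouv}, $v=K(x\cdot\nu)_+^s$. The second condition in \eqref{nondeg} gives $K=0$, and this contradicts the first. The claim is proved.

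\emph{Second step.} By the claim, \eqref{Qr} and \eqref{mod}, the limit $Q(z)=\lim_{r\to0}Q_r$ exists and $|Q(z)-Q_r|\leq C\omega(r)$. Therefore
\begin{equation}\label{exp}
[u-Q(z)U]_{C^{s/2}(B_r(z))}\leq Cr^{s/2}\omega(r)\qquad\text{for all }r>0,
\end{equation}
the case $r>r_0$ being trivial. For $\phi=u/U$ we deduce that
\begin{equation}\label{nontang}
|\phi(x)-Q(z)|\leq C\omega(|x-z|)\qquad\text{if }x\in\Omega,\ |x-z|\leq4d(x).
\end{equation}
If $z,z'\in\partial\Omega$ and $r=|z-z'|\leq r_0$, we use \eqref{nontang} at $x=z+r\nu(z)$ for both $z$ and $z'$. Since $Q$ is bounded, we obtain for all $z,z'\in\partial\Omega$
\begin{equation}\label{Qz}
|Q(z)-Q(z')|\leq C\omega(|z-z'|).
\end{equation}

Let $x,y\in\Omega$, and let $z,z'$ be nearest boundary points to $x$ and $y$. If $|x-y|\geq d(x)/4$, then $d(x)$, $d(y)$ and $|z-z'|$ are at most $10|x-y|$. The conclusion then follows from \eqref{nontang} and \eqref{Qz}.

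Assume now that $|x-y|<r/4$, where $r=d(x)$. If $r>r_0$, it suffices to use that $u,U\in C^s$. If $r\leq r_0$, then by \eqref{exp}, \eqref{osc} and \eqref{mod}, Lemma \ref{local} applies to a fixed multiple of $(u-Q(z)U)(z+r\,\cdot)/(r^s\omega(r))$. From \eqref{whit} we get
\[[u-Q(z)U]_{C^s(B_{r/4}(x))}\leq C\omega(r).\]
In the same ball, $|u-Q(z)U|\leq Cr^s\omega(r)$, $1/U\leq Cr^{-s}$, and $[1/U]_{C^s}\leq Cr^{-2s}$. Thus
\[|\phi(x)-\phi(y)|\leq C\omega(r)\,r^{-s}|x-y|^s\leq C\omega(|x-y|),\]
where the last inequality is \eqref{mod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
Let $\|f\|_{L^\infty(\Omega)}\leq1$. By (K3), $\|u\|_{C^s(\R^n)}\leq C$. Since $\omega(r)\geq r^s$ for $r\leq1$, the function $u$ satisfies \eqref{osc} with $b=0$, for any $\omega$ as in \eqref{mod}. Corollary \ref{cor} follows by taking $U=u_2$ and $\omega(r)=r^s$ in Proposition \ref{main}.

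For the theorem we take $U=\psi_+^s$ and $\omega=\omega_\alpha$. Integrating Lemma \ref{Lds} in $\theta$ gives \eqref{osc} for $U$. So the bounded function $u/\psi^s$ has modulus of continuity $C\omega_\alpha$.

Since $r^\alpha\leq\omega_\alpha(r)$ for $r\leq1$, it remains to check that $\psi/d\in C^{0,\alpha}(\overline\Omega)$. If $z$ is a nearest boundary point to $x$, then
\[\frac\psi d(x)=|\nabla\psi(z)|+O(d^\alpha(x)),\qquad\nabla\psi(x)=|\nabla\psi(z)|\,\nu(z)+O(d^\alpha(x)).\]
The first identity handles the pairs with $|x-y|\geq d(x)/4$. Since $\nabla d(x)=\nu(z)$ for a.e.\ $x$, the two identities also give $|\nabla(\psi/d)|\leq Cd^{\alpha-1}$. This handles the remaining pairs.
\end{proof}

\section{Smoothness in domains with positive curvature}\label{sec4}

In this section $\Omega$ satisfies condition (a) of Theorem \ref{thm2}, so it is strictly convex. We prove \eqref{est2} by studying the operator
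\[T\varphi=L(\rho_+^s\varphi)\quad\text{in }\Omega.\]

\subsection{A formula in dimension one}

Let $c_s^{-1}=\int_0^\pi\sin^{2s}\beta\,d\beta$. For $y\in[-1,1]$, define
\[S_\xi\varphi(y)=c_s\int_0^\pi\varphi\bigl(y\cos\xi+\sqrt{1-y^2}\,\sin\xi\cos\beta\bigr)\sin^{2s}\beta\,d\beta.\]
This is the classical Gegenbauer translation. Gegenbauer polynomials are known to diagonalize $\varphi\mapsto\LL[(1-y^2)_+^s\varphi]$; see \cite{ABBM}. The next lemma is an integral form of that fact, and we prove it directly.

\begin{lem}\label{1D}
For $\varphi\in C^\infty([-1,1])$ and $y\in(-1,1)$,
\[\LL\bigl[(1-y^2)_+^s\varphi\bigr](y)=4\int_0^\infty\left(\frac{S_{2\arctan\zeta}\,\varphi(y)}{1+\zeta^2}-\varphi(y)\right)\frac{d\zeta}{\zeta^{1+2s}}.\]
The right hand side is smooth in $y\in[-1,1]$, jointly with any parameter on which $\varphi$ depends smoothly.
\end{lem}

\begin{proof}
We first show that, for measurable $F\geq0$,
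\begin{equation}\label{sphere}
\int_{-1}^1F(y')\frac{(1-y'^2)^s}{|y-y'|^{1+2s}}\,dy'=\int_0^\pi S_\xi F(y)\cot^{1+2s}(\xi/2)\,d\xi.
\end{equation}
Let $P=(y,\sqrt{1-y^2},0)$ and $P^\perp=(\sqrt{1-y^2},-y,0)$. We compute
\[c_s\int_{S^2\cap\{X_3>0\}}\frac{F(X_1)\,X_3^{2s}}{(1-P\cdot X)^{1+2s}}\,dX\]
in two ways. The coordinates $X=P\cos\xi+(P^\perp\cos\beta+e_3\sin\beta)\sin\xi$ give the right hand side of \eqref{sphere}. The coordinates $X=(y',\sqrt{1-y'^2}\cos\beta,\sqrt{1-y'^2}\sin\beta)$ give the left hand side. Indeed, with $A=1-yy'$ and $B=\sqrt{1-y^2}\sqrt{1-y'^2}$,
\[c_s\int_0^\pi\frac{\sin^{2s}\beta\,d\beta}{(A-B\cos\beta)^{1+2s}}=(A^2-B^2)^{-s-1/2}=|y-y'|^{-1-2s}.\]
Here we used the substitution $\tan\frac{\beta'}2=\sqrt{\frac{A+B}{A-B}}\tan\frac\beta2$, for which $\frac{\sin\beta'}{\sin\beta}=\frac{d\beta'}{d\beta}=\frac{\sqrt{A^2-B^2}}{A-B\cos\beta}$.

By linearity, \eqref{sphere} holds whenever $|F(y')|\leq C|y'-y|^2$. In particular it holds for $F_\epsilon(y')=J_\epsilon(y'-y)$, where $J_\epsilon(a)=\operatorname{sign}(a)(|a|-\epsilon)_+$. Since $J_\epsilon$ is odd and $1$-Lipschitz, the symmetry $\beta\mapsto\pi-\beta$ gives $|S_\xi F_\epsilon(y)|\leq1-\cos\xi$. Letting $\epsilon\to0$, we obtain \eqref{sphere} for $F(y')=y'-y$, with a principal value on the left. Hence it holds for $F=\varphi-\varphi(y)$, and
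\[\LL\bigl[(1-y^2)_+^s\varphi\bigr](y)=-\frac{2\pi}{\sin\pi s}\,\varphi(y)+2\int_0^\pi\bigl(S_\xi\varphi(y)-\varphi(y)\bigr)\cot^{1+2s}(\xi/2)\,d\xi.\]
The formula follows by setting $\zeta=\tan(\xi/2)$, because $4\int_0^\infty\frac{\zeta^{1-2s}}{1+\zeta^2}d\zeta=\frac{2\pi}{\sin\pi s}$.

Finally, extend $\varphi$ smoothly to $\R$. The average of $\varphi(a+b\cos\beta)$ is even in $b$, so it is a smooth function of $(a,b^2)$ \cite{Whitney}. Thus $S_\xi\varphi(y)$ is smooth in $\R\times[-1,1]$ and even in $\xi$. This gives the last assertion.
\end{proof}

\subsection{Lifting to a closed manifold}

Let
\[M=\{(x,w)\in\R^n\times\R^3:\ |w|^2=\rho(x)\},\qquad M_0=M\cap\{w_3=0\}.\]
The set $M$ is a smooth compact hypersurface without boundary, and we give it the induced metric. We regard functions on $\overline\Omega$ as functions on $M$ that do not depend on $w$. For $\varphi\in C^\infty(\overline\Omega)$, define
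\[\|\varphi\|_k=\max\bigl\{|(\varphi\circ\gamma)^{(i)}(0)|:\ 0\leq i\leq k,\ \gamma\text{ a unit speed geodesic of }M\bigr\}.\]
By polarization in normal coordinates, this is equivalent to the $C^k(M)$ norm.

\emph{It suffices to take the maximum over geodesics contained in $M_0$.} Indeed, rotations in $w$ are isometries of $M$ that preserve $\varphi$. After such a rotation, the $w_3$ components of $\gamma(0)$ and $\gamma'(0)$ both vanish. Then $\gamma$ is fixed by the isometry $w_3\mapsto-w_3$, so it lies in $M_0$.

A function of $x$ that is smooth on $M_0$ belongs to $C^\infty(\overline\Omega)$, and
\begin{equation}\label{norms}
\|\varphi\|_{C^j(\overline\Omega)}\leq C\|\varphi\|_{2j},\qquad\|\varphi\|_k\leq C\|\varphi\|_{C^k(\overline\Omega)}.
\end{equation}
The second inequality is the chain rule. For the other statements, use $\rho$ as a coordinate near $\partial\Omega$ and argue as in \cite{Whitney}: if $F(t)=\varphi(t^2)$, then $\varphi'(t^2)=\frac12\int_0^1F''(\tau t)\,d\tau$, and this can be iterated.

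Let $\sigma$ be the probability measure on $S^2$ with density proportional to $|\eta_3|^{2s-1}$. In spherical coordinates with pole $w/|w|$ one finds that, for $w\in\R^2\times\{0\}$,
\begin{equation}\label{marginal}
\int_{S^2}F(w\cdot\eta)\,d\sigma(\eta)=c_s\int_0^\pi F(|w|\cos\beta)\sin^{2s}\beta\,d\beta.
\end{equation}

\begin{lem}\label{repr}
There are smooth maps $\Phi:M\times\R\to M$ and $m:M\times\R\to(0,\infty)$, depending smoothly on $(\theta,\eta)\in S^{n-1}\times S^2$, with the following properties. They are uniformly bounded, as are their derivatives of each order, and $\Phi(p,0)=p$, $m(p,0)=1$. Moreover, given $\varphi\in C^\infty(\overline\Omega)$, let $G(p,t)=m(p,t)\,\varphi(\Phi(p,t))$. Then, for $\delta\geq0$ and $p=(x,w)\in M_0$, the quantity
\begin{equation}\label{Td}
T_\delta\varphi:=\int_{S^{n-1}}\int_{S^2}\int_{|t|>\delta}\bigl(G(p,t)+G(p,-t)-2G(p,0)\bigr)\frac{dt}{|t|^{1+2s}}\,d\sigma(\eta)\,d\mu(\theta)
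\end{equation}
depends only on $x$, and $T_0\varphi=T\varphi$ in $\Omega$.
\end{lem}

In particular, $T_\delta$ maps $C^\infty(\overline\Omega)$ into itself.

\begin{proof}
For $x\in\overline\Omega$ and $\theta\in S^{n-1}$, write $\{t:x+t\theta\in\overline\Omega\}=[t_-,t_+]$. Set
\[b=-\tfrac12(t_++t_-),\qquad q=-t_+t_-.\]
We claim that $b$ and $q$ are smooth in $\overline\Omega\times S^{n-1}$, and that $\rho=hq$ with $h$ smooth and positive. Facts of this type are familiar in the theory of the X-ray transform \cite{PSU}.

If $t_-<t_+$, the line meets $\Omega$, and by convexity $t_\pm$ are simple zeros of $\rho(x+t\theta)$. Near such $(x,\theta)$ they are smooth, and
\[\rho(x+t\theta)=\tilde h(x,\theta,t)\,(t_+-t)(t-t_-)=\tilde h(x,\theta,t)\,(q-2bt-t^2)\]
with $\tilde h$ smooth and positive. If $t_-=t_+=0$, the zero has order exactly two, by (a). The Malgrange preparation theorem \cite[Theorem 7.5.5]{Hormander} then writes $\rho(x+t\theta)$ locally as a nonvanishing smooth function times a monic quadratic polynomial in $t$ with smooth coefficients. For $x\in\overline\Omega$ its roots are $t_\pm$, so the same factorization holds. The claim follows, with $h=\tilde h(x,\theta,0)$.

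From now on we omit $\theta$ from the notation. Along a chord of length $2a$ we have $b(x+t\theta)=b(x)+t$ and $b^2+q=a^2$. Given $p=(x,w)\in M$, let $\bar w=w/\sqrt{h(x)}$, so that $b(x)^2+|\bar w|^2=a^2$. We rotate $(b,\bar w)\in\R^4$ by the angle $\xi=2\arctan(t\sqrt{h(x)})$:
\[b'=b\cos\xi+(\bar w\cdot\eta)\sin\xi,\qquad\bar w'=\bar w+\bigl((\bar w\cdot\eta)(\cos\xi-1)-b\sin\xi\bigr)\eta.\]
The point $x'=x+(b'-b)\theta$ lies on the same chord, and $q(x')=|\bar w'|^2$. Define
\[\Phi(p,t)=\bigl(x',\sqrt{h(x')}\,\bar w'\bigr)\in M,\qquad m(p,t)=\frac{h^s(x')}{h^s(x)\,(1+t^2h(x))}.\]
All derivatives of $\xi$ and of $(1+t^2h)^{-1}$ are bounded uniformly in $t\in\R$. Hence so are those of $\Phi$ and $m$.

The point $x'$ depends on $w$ and $\eta$ only through $w\cdot\eta$. By \eqref{marginal}, $T_\delta\varphi$ depends only on $x$ when $p\in M_0$.

Finally, let $x\in\Omega$. In the coordinate $y=b/a$ on the chord, $\rho^s\varphi=a^{2s}(1-y^2)^s\,h^s\varphi$ and $|\bar w|=a\sqrt{1-y^2}$. Thus Lemma \ref{1D}, scaling, and \eqref{marginal} give
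\[L_\theta(\rho_+^s\varphi)(x)=4\int_0^\infty\left[\int_{S^2}\Bigl(\frac{(h^s\varphi)(x')}{1+\zeta^2}-(h^s\varphi)(x)\Bigr)d\sigma\right]\frac{d\zeta}{\zeta^{1+2s}},\]
where $x'$ corresponds to $\xi=2\arctan\zeta$. We substitute $\zeta=t\sqrt{h(x)}$, and use that $G$ is unchanged under $(t,\eta)\mapsto(-t,-\eta)$. Integrating in $\theta$, we obtain $T\varphi=T_0\varphi$.
\end{proof}

\subsection{A maximum principle for derivatives}

\begin{prop}\label{dissip}
For each $k\geq2$ there is $\kappa_0=\kappa_0(n,s,k,\rho,\Lambda)$ such that
\[\|\varphi\|_k\leq\|\kappa\varphi-T_\delta\varphi\|_k\qquad\text{for all }\kappa\geq\kappa_0,\ \delta>0,\ \varphi\in C^\infty(\overline\Omega).\]
\end{prop}

\begin{proof}
Let $N=\|\varphi\|_k$. Changing the sign of $\varphi$ if needed, there are $i\leq k$ and a unit speed geodesic $\gamma\subset M_0$ with $(\varphi\circ\gamma)^{(i)}(0)=N$. For fixed $\theta$ and $\eta$, let
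\[H(t)=\frac{d^i}{d\tau^i}\Big|_{\tau=0}G(\gamma(\tau),t).\]
Then $H(0)=N$ and $|H|\leq CN$. We claim that
\begin{equation}\label{onesided}
H(t)+H(-t)-2H(0)\leq CN\min\{t^2,1\}.
\end{equation}

It suffices to consider small $t$, so we may work in one chart of a fixed finite atlas. Let $c_t(\tau)=\Phi(\gamma(\tau),t)$. Let $\gamma_t$ be the geodesic with $\gamma_t(0)=c_t(0)$ and $\gamma_t'(0)=c_t'(0)$. When we expand $H(t)$ and $m(\gamma(0),t)(\varphi\circ\gamma_t)^{(i)}(0)$ by the chain rule, the terms with $i$ derivatives of $\varphi$ coincide. Therefore
\begin{equation}\label{split}
H(t)=m(\gamma(0),t)\,(\varphi\circ\gamma_t)^{(i)}(0)+\sum_{|l|\leq i-1}a_l(t)\,\partial^l\varphi(c_t(0)).
\end{equation}
The coefficients $a_l$ are independent of $\varphi$, and are smooth in $t$ with uniform bounds. Moreover $a_l(0)=0$, because $c_0=\gamma_0=\gamma$ and $m(\cdot,0)=1$.

By the definition of $N$, the first term in \eqref{split} is at most $Ng(t)$, where $g(t)=m(\gamma(0),t)\,|c_t'(0)|^i$. The function $g$ is smooth near $0$, with uniform bounds, and $g(0)=1$. So $g(t)+g(-t)-2\leq Ct^2$. Since $|l|+1\leq k$, each term of the sum equals
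\[t\,a_l'(0)\,\partial^l\varphi(\gamma(0))+O(Nt^2).\]
The linear parts cancel in $H(t)+H(-t)$, and \eqref{onesided} follows.

As $\gamma\subset M_0$, we can differentiate \eqref{Td} along $\gamma$. By \eqref{onesided}, $(T_\delta\varphi\circ\gamma)^{(i)}(0)\leq C_0N$, with $C_0$ independent of $\delta$. Hence $\|\kappa\varphi-T_\delta\varphi\|_k\geq(\kappa-C_0)N$, and we take $\kappa_0=C_0+1$.
\end{proof}

By Lemma \ref{repr}, $|T1|\leq C_*$ with $C_*=C_*(n,s,\rho,\Lambda)$. Given $k\geq2$, we fix
\[\kappa=\max\{\kappa_0,\,C_*+2\}.\]

\begin{cor}\label{solve}
For every $g\in C^\infty(\overline\Omega)$ and $\epsilon>0$ there is $\varphi\in C^\infty(\overline\Omega)$ with
\[\|\varphi\|_k\leq\|g\|_k+\epsilon,\qquad\|\kappa\varphi-T\varphi-g\|_{L^\infty(\Omega)}\leq\epsilon.\]
\end{cor}

\begin{proof}
Let $X$ be the completion of $C^\infty(\overline\Omega)$ in the norm $\|\cdot\|_k$. Differentiating \eqref{Td} along geodesics in $M_0$ gives $\|T_\delta\varphi\|_k\leq C\delta^{-2s}\|\varphi\|_k$. So for $\delta>0$ the operator $T_\delta$ is bounded in $X$, and $\kappa'-T_\delta$ is invertible for large $\kappa'$. By Proposition \ref{dissip} and the method of continuity, $\kappa-T_\delta$ is invertible too.

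By density, there is $\varphi\in C^\infty(\overline\Omega)$ with $\|\kappa\varphi-T_\delta\varphi-g\|_k\leq\epsilon/2$. Proposition \ref{dissip} gives $\|\varphi\|_k\leq\|g\|_k+\epsilon$, whatever $\delta$ is. Since $|T\varphi-T_\delta\varphi|\leq C\delta^{2-2s}\|\varphi\|_2$, it remains to take $\delta$ small.
\end{proof}

The next lemma provides a gain of regularity.

\begin{lem}\label{gain}
If $\phi\in C(\overline\Omega)$ and $|\kappa\phi-T\phi|\leq1$ in $\Omega$, then $\|\phi\|_{C^s(\overline\Omega)}\leq C$.
\end{lem}

\begin{proof}
The function $w=\rho_+^s(\phi-1)$ is continuous and vanishes outside $\Omega$. In the open set $\{w>0\}$ we have $Lw=T\phi-T1\geq\kappa-1-C_*\geq0$. By (K4), $\phi\leq1$, and likewise $\phi\geq-1$. Hence $|L(\rho_+^s\phi)|\leq\kappa+1$. We conclude by Theorem \ref{thm1}, since $d/\rho$ is positive and Lipschitz in $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, {\rm(a)}$\Rightarrow${\rm(b)} and \eqref{est2}]
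Let $k=2j+1$. By approximation and \eqref{norms}, we may assume that $f$ is smooth and $\|f\|_k\leq1$. The function $\phi=u/\rho^s$ is continuous in $\overline\Omega$ by Theorem \ref{thm1}, and $T\phi=f$.

We construct $\varphi_i\in C^\infty(\overline\Omega)$ and $\epsilon_i>0$ with $\|\phi-\varphi_i\|_{L^\infty}\leq\epsilon_i$. We start from $\varphi_0=0$ and $\epsilon_0=C$. Given $\varphi_i$, let $\bar\varphi$ be the function of Corollary \ref{solve} for $g=\kappa\varphi_i-f$ and $\epsilon=\epsilon_i$. Then
\[|(\kappa-T)(\phi-\bar\varphi)|\leq(\kappa+1)\epsilon_i,\]
and Lemma \ref{gain} gives $\|\phi-\bar\varphi\|_{C^s(\overline\Omega)}\leq C\epsilon_i$. Extend $\phi-\bar\varphi$ to $\R^n$ with the same bound, and let $\chi$ be its mollification at a scale $\ell\in(0,1)$. The function $\varphi_{i+1}=\bar\varphi+\chi$ satisfies
\[\|\phi-\varphi_{i+1}\|_{L^\infty}\leq C_1\ell^s\epsilon_i=:\epsilon_{i+1},\qquad\|\varphi_{i+1}\|_k\leq\kappa\|\varphi_i\|_k+1+C_1\ell^{-k}\epsilon_i,\]
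with $C_1\geq1$ independent of $i$ and $\ell$.

Fix $\ell$ by $C_1\ell^s=(2\kappa)^{-k}$. Then $\epsilon_i\leq C(2\kappa)^{-ki}$ and $\|\varphi_i\|_k\leq C\kappa^i$. Interpolating between $C^0(M)$ and $C^k(M)$,
\[\|\varphi_{i+1}-\varphi_i\|_{k-1}\leq C\epsilon_i^{1/k}\kappa^{i(1-1/k)}\leq C2^{-i}.\]
Since $k-1=2j$, \eqref{norms} shows that $\varphi_i$ converges in $C^j(\overline\Omega)$. Its limit is $\phi$, and \eqref{est2} follows.
\end{proof}

\section{Counterexamples}\label{sec5}

We end by showing that neither theorem can be improved. Let $n\geq2$. In both examples $f=-1$, and $L=L_{\theta_1}+\dots+L_{\theta_n}$ for a basis of unit vectors $\theta_i$. Such an operator satisfies \eqref{ell} for some $\lambda>0$.

\begin{prop}\label{sharp}
Let $\Omega$ be a bounded domain with $0\in\partial\Omega$. Assume that either
\begin{itemize}
\item[(i)] $\alpha\in(0,1)$, and $\Omega$ is $C^{1,\alpha}$ and coincides with $\{x_n>-|x_1|^{1+\alpha}\}$ near $0$; or
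\item[(ii)] $\alpha=1$, and $\Omega$ is $C^\infty$ and has a negative principal curvature at $0$.
\end{itemize}
Then there is $L$ for which the solution of \eqref{pb} with $f=-1$ satisfies
\[\limsup_{\Omega\ni x\to0}\frac{|(u/d^s)(x)-(u/d^s)(0)|}{\omega_\alpha(|x|)}>0.\]
\end{prop}

\begin{prop}\label{flat}
Let $\Omega$ be a bounded convex $C^\infty$ domain with a vanishing principal curvature at some point. Then there is $L$ for which the solution of \eqref{pb} with $f=-1$ satisfies $u/\rho^s\notin C^\infty(\overline\Omega)$.
\end{prop}

A bounded smooth domain with nonnegative principal curvatures is convex. So (ii) covers every smooth nonconvex domain, and the two propositions together give the implication (b)$\Rightarrow$(a) of Theorem \ref{thm2}.

\begin{proof}[Proof of Proposition \ref{sharp}]
In case (i), let $\theta_i=e_i$ and $V=(x_n+|x_1|^{1+\alpha})_+^s$. In $B_{2|x|}$ the boundary has slope $O(|x|^\alpha)$. Hence $d^s=V\,(1+O(|x|^{2\alpha}))$ near $0$.

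In case (ii), choose coordinates so that $\nu(0)=e_n$ and the curvature in the direction $e_1$ is negative. Let $\theta_1=e_1$, and take $\theta_i\cdot e_n\neq0$ for $i\geq2$. Let $V=\psi_+^s$, with $\psi$ as in Section~\ref{sec3} and equal to the signed distance near $\partial\Omega$.

Suppose that the $\limsup$ is zero. By (K3), $Q=(u/d^s)(0)>0$. In both cases $w=u-QV$ satisfies $w(x)=o(|x|^s\omega_\alpha(|x|))$ as $x\to0$, and grows at infinity at most like a power less than $2s$.

Let $\varphi\in C_c^\infty(B_{1/2}(e_n))$ be nonnegative, radially nonincreasing about $e_n$, and of integral one. Set $\varphi_r=r^{-n}\varphi(\cdot/r)$ and
\[J(r)=\int_r^1\omega_\alpha(t)\frac{dt}{t^{1+s}}.\]
For small $r$, $J(r)$ is comparable to $r^{-s}\omega_\alpha(r)$ in case (i), and equals $\log(1/r)$ in case (ii). In both cases $J(r)\to\infty$ as $r\to0$.

We have $\int wL\varphi_r=LW(0)$, where $W(y)=\int w(x+y)\varphi_r(x)\,dx$. Also, $|D^2W|\leq Cr^{-2}\|w\|_{L^\infty(B_{3r})}$ in $B_r$, and $|W|\leq\|w\|_{L^\infty(B_{3t})}$ in $B_t$ for $t\geq r$. Thus
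\[\left|\int wL\varphi_r\right|\leq C\int_r^\infty\|w\|_{L^\infty(B_{3t})}\frac{dt}{t^{1+2s}}=o(J(r)).\]
Since $\int uL\varphi_r=-1$, it follows that
\begin{equation}\label{contr}
\int VL\varphi_r=o(J(r))\qquad\text{as }r\to0.
\end{equation}
We show that this is false.

\emph{Case} (i). For $i\geq2$ we have $\int VL_{e_i}\varphi_r=0$, because on lines parallel to $e_i$ the function $V$ is constant or a translate of $t_+^s$. For $i=1$,
\[\int VL_{e_1}\varphi_r=4\int_0^\infty\bigl(G(t)-G(0)\bigr)\frac{dt}{t^{1+2s}},\qquad G(t)=\int V(x+te_1)\varphi_r(x)\,dx.\]
In the variable $x_1$, the function $V$ is even and nondecreasing in $|x_1|$, while $\varphi_r$ is a superposition of indicators of intervals centered at $0$. Hence $G(t)\geq G(0)$ for all $t$.

If $2r\leq t\leq r^{1/(1+\alpha)}$ and $x\in\operatorname{supp}\varphi_r$, then $|x_1+t|^{1+\alpha}-|x_1|^{1+\alpha}\geq ct^{1+\alpha}$ and $0<x_n+|x_1+t|^{1+\alpha}\leq Cr$. So $G(t)-G(0)\geq cr^{s-1}t^{1+\alpha}$ for such $t$. For small $r$ we get
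\[\int VL\varphi_r\geq cr^{s-1}\int_{2r}^{r^{1/(1+\alpha)}}t^{\alpha-2s}dt\geq cr^{-s}\omega_\alpha(r),\]
which contradicts \eqref{contr}.

\emph{Case} (ii). Let $x\in\operatorname{supp}\varphi_r$, with $r$ small. For $i\geq2$ we have $|\theta_i\cdot\nabla\psi(x)|\geq c$, so the right hand side of \eqref{dyadic} is at most $CT^{1-s}$. Summing over dyadic $T\leq1$, and using $|D_x(t)|\leq C|t|^s$ for $|t|\geq1$, we get $|L_{\theta_i}V(x)|\leq C$.

For $\theta=e_1$ we have $D_0(t)=\psi_+^s(te_1)\geq0$. Since $\partial_{11}\psi(0)>0$, also $D_0(t)\geq c|t|^{2s}$ for small $t$. Lemma \ref{Lds}, with radius $2r$, then gives
\[L_{e_1}V(x)\geq2\int_{|t|>\sqrt{2r}}D_0(t)\frac{dt}{|t|^{1+2s}}-C\geq c\log\frac1r-C.\]
This again contradicts \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Choose coordinates so that $0\in\partial\Omega$, $\nu(0)=e_n$, and the curvature at $0$ in the direction $e_1$ vanishes. Let $\theta_1=e_1$, and take $\theta_i\cdot e_n\neq0$ for $i\geq2$. Suppose that $u/\rho^s\in C^\infty(\overline\Omega)$. By (K3), this function is positive.

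The set $I=\{t:te_1\in\overline\Omega\}$ is a compact interval, possibly a point. Near $Ie_1$ the boundary is a smooth graph over $\{x_n=0\}$. For small $r>0$, the line $re_n+\R e_1$ meets $\Omega$ only near $Ie_1$. Thus, for small $r>0$ and all $t\in\R$, we can write
\[u(te_1+re_n)=(r-g(t))_+^s\,\phi_r(t).\]
Here $\phi_r(t)$ is positive and smooth in $(t,r)$ up to $r=0$, and is bounded together with its derivatives. The function $g\geq0$ is smooth and bounded, its zero set is $I$, and $g'=g''=0$ on $I$. After a translation along $e_1$, we may assume that $\phi_0|_I$ attains its maximum at $t=0$. Then $g(t)\leq C|t|^3$.

For $i\geq2$, the line $\R\theta_i$ meets $\Omega$, so it crosses $\partial\Omega$ transversally at two points. The chord through $re_n$ in the direction $\theta_i$ therefore depends smoothly on $r$. By Lemma \ref{1D}, $L_{\theta_i}u(re_n)$ is smooth up to $r=0$. Since $Lu=-1$, the same is true of
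\[F(r):=L_{e_1}u(re_n).\]

On the other hand, with $k_r=1-(1-g/r)_+^s$,
\[r^{-s}F(r)=\LL\phi_r(0)-2\int_\R\phi_r(t)k_r(t)\frac{dt}{|t|^{1+2s}}.\]
We have $0\leq k_r\leq\min\{1,C|t|^3/r\}$, and so $|F(r)|\leq Cr^{s/3}$. Hence $F(0)=0$, and by smoothness $r^{-s}F(r)\to0$ as $r\to0$. But $k_r\to\chi_{\R\setminus I}$ pointwise, and Fatou's lemma gives
\[\limsup_{r\to0}r^{-s}F(r)\leq\LL(\phi_0\chi_I)(0).\]
The right hand side lies in $[-\infty,0)$, because $\phi_0\chi_I$ has compact support and a positive maximum at $0$. This is a contradiction.
\end{proof}

\end{document}
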